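\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{observation}{Observation}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\PC}{\textsc{Path Contraction}}
\newcommand{\CC}{\textsc{Cycle Contraction}}
\newcommand{\PCE}{\textsc{Path Contraction With Constrained Ends}}
\newcommand{\defproblem}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\smallskip}

\begin{document}
\title{Path Contraction and Cycle Contraction in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a connected graph on $n$ vertices and an integer $k$, \PC\ and \CC\ ask whether at most $k$ edge contractions turn the graph into a path or a cycle. Krithika, Kutty Malu and Tale solved them in $\calO^*(2^k)$ and $\calO^*(2.5509^k)$ time. They asked whether the base $2$ can be beaten for paths and reached for cycles. We obtain the following deterministic algorithms.
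\begin{itemize}
\item Both problems can be solved in $2^{\calO(k(\log\log k)^2/\sqrt{\log k})}\cdot n^{\calO(1)}$ time. This uses, as a black box, the tensor contraction theorem from the recent refutation of the Exponential Time Hypothesis [OpenAI, 2026].
\item Without that theorem, \PC\ can be solved in $\calO^*(1.89^k)$ time and \CC\ in $\calO^*(1.999^k)$ time.
\end{itemize}
The bounds for paths hold more generally for \PCE. As $k<n$, either result also improves the known $\calO^*(1.99987^n)$ and $\calO^*(2.5191^n)$ bounds for contracting a graph to a longest path and to a longest cycle.
\end{abstract}

\section{Introduction}
A graph contraction problem asks for a small set of edges whose contraction places the input graph in a prescribed class. Unlike their vertex deletion counterparts, such problems involve connectivity even for the simplest target classes, because the vertices that are merged into one must induce a connected subgraph. We consider the targets paths and cycles.

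\defproblem{\PC}{A connected graph $G$ on $n$ vertices and an integer $k$.}{Is there a set of at most $k$ edges whose contraction yields a path?}

\defproblem{\CC}{A connected graph $G$ on $n$ vertices and an integer $k$.}{Is there a set of at most $k$ edges whose contraction yields a cycle?}

Both problems are NP-complete already for $k=n-4$, as shown by Brouwer and Veldman~\cite{BV}. Heggernes et al.~\cite{HHLLP} solved \PC\ in $2^{k+o(k)}+n^{\calO(1)}$ time, and Agrawal et al.~\cite{AFLST} solved it in $\calO^*(1.99987^n)$ time.\footnote{The notation $\calO^*(\cdot)$ hides factors polynomial in the input size.} The best parameterized bounds that we know of are due to Krithika, Kutty Malu and Tale~\cite{KKT}, who introduced the following generalization. Witness structures are defined in Section~\ref{sec:prelim}.

\defproblem{\PCE}{A connected graph $G$, disjoint sets $X,Y\subseteq V(G)$ and an integer $k$.}{Does $G$ have a path witness structure $(W_1,\dots,W_\ell)$ with $X\subseteq W_1$ and $Y\subseteq W_\ell$ that uses at most $k$ contractions?}

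They solved this problem in $\calO^*(2^{k-|X|-|Y|})$ time, and hence \PC\ in $\calO^*(2^k)$ time. For \CC\ they obtained the bounds $\calO^*(2.5191^n)$ and $\calO^*((2+\epsilon_\ell)^k)$, where $\ell=n-k$ and $0<\epsilon_\ell\le 0.5509$. They left open whether $2^k$ can be beaten for paths and whether it can be attained for cycles.

We show that the base can be brought arbitrarily close to $1$. Throughout the paper,
\[ g(k)=\frac{k(\log\log k)^2}{\sqrt{\log k}}. \]

\begin{restatable}{thm}{thmpath}\label{thm:path}
\PCE, and in particular \PC, can be solved deterministically in $2^{\calO(g(k))}\cdot n^{\calO(1)}$ time.
\end{restatable}

\begin{restatable}{thm}{thmcycle}\label{thm:cycle}
\CC\ can be solved deterministically in $2^{\calO(g(k))}\cdot n^{\calO(1)}$ time.
\end{restatable}

For constrained ends, Theorem~\ref{thm:path} is faster than the algorithm of~\cite{KKT} unless $k-|X|-|Y|=\calO(g(k))$. We comment on this remaining range in Section~\ref{sec:concl}.

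Such running times are incompatible with the Exponential Time Hypothesis. The proofs of Theorems~\ref{thm:path} and~\ref{thm:cycle} rest on one external result, the tensor contraction theorem from the October 2026 preprint of OpenAI~\cite{OpenAI} that refutes this hypothesis. We state it as Proposition~\ref{prop:tensor} and do not reprove it. Since that result is very recent, we also answer both questions of~\cite{KKT} by elementary branching algorithms that do not depend on it.

\begin{restatable}{thm}{thmpathb}\label{thm:pathb}
\PCE, and in particular \PC, can be solved deterministically in $\calO^*(1.89^k)$ time.
\end{restatable}

\begin{restatable}{thm}{thmcycleb}\label{thm:cycleb}
\CC\ can be solved deterministically in $\calO^*(1.999^k)$ time.
\end{restatable}

Trying every $k<n$ gives algorithms for the optimization versions.

\begin{corollary}
A longest path and a longest cycle to which a graph is contractible can be determined in $2^{\calO(g(n))}$ time. Without Proposition~\ref{prop:tensor}, they can be determined in $\calO^*(1.89^n)$ and $\calO^*(1.999^n)$ time, respectively.
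\end{corollary}

The new satisfiability algorithms have already been transferred to Hamiltonicity~\cite{KKN}, with the same function $g$, to $k$-\textsc{Path}~\cite{ELSX}, and to many other parameterized problems~\cite{KPSXZ}. We know of no earlier application to the problems above. Tensor contraction needs a network of nearly linear size. A witness structure, however, must satisfy a condition on every edge of a possibly dense graph, and all its sets must be connected. We bridge this gap in three steps, each of which builds on earlier ideas.

First, we reduce the degrees to polylogarithmic by guessing a few vertices of each witness set. This is a container argument in the style of Kleitman and Winston~\cite{KW}. Related sparsifications appear in~\cite{KKN} and, for \textsc{Connected Dominating Set}, in~\cite{KPSXZ}. Second, we test connectivity with the cycle cancellation that underlies the matrix-tree theorem, a tool used for connectivity problems by Bodlaender et al.~\cite{BCKN}. Our network transmits only the names of the selected edges, as do those of Ajaykrishnan et al.~\cite{ELSX} and of Wu and Wang~\cite{WWa}, who also evaluate signed sums on sparse graphs. Third, we enforce all edge conditions by $\calO(\log\log n)$ truncated inclusion--exclusion sums, each of which selects only $\calO(n)$ edges. The edge sets for these sums have the property that random samples have in Clarkson's algorithm~\cite{Clarkson}, and we find them deterministically by using the counting algorithm recursively. Dense 3-CNF formulas are already known to admit counting in comparable time (see~\cite[Section~2]{WWb}), but we need a method that can be combined with the signed sum.

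Theorems~\ref{thm:pathb} and~\ref{thm:cycleb} use a weighted refinement of the enumeration of minimal connecting sets by Telle and Villanger~\cite{TV}. Dynamic programming over prefixes of a witness structure comes from~\cite{AFLST,KKT}, and the reduction from long cycles to paths comes from~\cite{KKT}.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple and undirected, logarithms are binary, and $[h]=\{1,\dots,h\}$. For a vertex set $W$, $N(W)$ is the set of vertices outside $W$ with a neighbor in $W$, and $N[W]=W\cup N(W)$. A set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. For $T\neq\emptyset$, a \emph{minimal $T$-connecting set} is an inclusion-minimal connected superset of $T$. In asymptotic estimates we assume that the parameter exceeds a suitable constant, since smaller values are handled by brute force or by~\cite{KKT}.

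\smallskip\noindent\textbf{Edge contractions.}
Let $H$ be a graph on $[h]$. An \emph{$H$-witness structure} of $G$ is a partition $(W_1,\dots,W_h)$ of $V(G)$ into connected \emph{witness sets} such that, for $i\ne j$, the sets $W_i$ and $W_j$ are adjacent exactly when $ij\in E(H)$. It describes a way to obtain $H$ from $G$ by $\sum_i(|W_i|-1)=n-h$ contractions. If $n-h\le k$, then any $j$ witness sets together have at most $k+j$ vertices. The path $P_h$ and the cycle $C_h$ are numbered in their natural order.

\smallskip\noindent\textbf{Branching procedures.}
A \emph{branching procedure} is a polynomial-time algorithm that, at certain steps, picks one of polynomially many options. The options of a step have non-negative rational weights that sum to at most $1$. The weight of a run is the product of the weights it picks. The procedure \emph{produces} an object \emph{with weight $w$} if some run of weight at least $w$ outputs it.

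\begin{observation}\label{obs:list}
All runs of weight at least $w$ can be listed deterministically in $\calO^*(1/w)$ time.
\end{observation}
\begin{proof}
Search the tree of runs, and abandon a partial run when its weight falls below $w$. The nodes at any one depth have total weight at most $1$, so at most $1/w$ of them survive.\qed
\end{proof}

A procedure may also pick a subset of a given set, provided that the weight of a subset depends only on its size and that the weights sum to at most $1$. To do so, it picks the size and then decides the elements one at a time, with the conditional probabilities of the uniform distribution as weights.

An \emph{exploration} starts with one \emph{accepted} vertex and processes each accepted vertex once, in order of acceptance. To process $v$, it picks a subset of the undecided neighbors of $v$, accepts them as the \emph{children} of $v$, and \emph{rejects} the other undecided neighbors. Every connected set $W$ containing the start vertex is the accepted set of exactly one run. This run rejects exactly $N(W)$, and its parent--child pairs form a spanning tree of $G[W]$.

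In the exploration with \emph{bias} $x$, the start vertex is picked uniformly, and accepting $a$ given vertices out of $d$ has weight $x^a(1-x)^{d-a}$. It produces every connected set $W$ with weight $x^{|W|}(1-x)^{|N(W)|}/n$. The choice $x=1/2$ gives the following bound of Fomin and Villanger~\cite{FV}.

\begin{observation}\label{obs:conn}
The connected sets $W$ with $|N[W]|\le a$ can be listed in $\calO^*(2^a)$ time.
\end{observation}

\noindent\textbf{Tensor networks.}
A \emph{Boolean tensor network} over a commutative ring is a bipartite multigraph, whose edges are called \emph{wires}, with a table at each node. The table assigns a ring element to every assignment of bits to the wires at that node. The \emph{value} of the network is the sum, over all assignments of bits to all wires, of the product of the table entries. We use the following special case of~\cite[Theorem~D.1]{OpenAI}. The general statement is also reproduced in~\cite[proof of Lemma~3.4]{ELSX}.

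\begin{proposition}[\cite{OpenAI}]\label{prop:tensor}
Fix a constant $C$. Let $s\ge2$ and $1\le P\le Cs$ be integers. Consider a Boolean tensor network over $\mathbb{Z}/2^P\mathbb{Z}$ with at most $Cs$ nodes, at most $Cs$ wires and maximum degree at most $\lceil s^{9/10}\rceil$, given with explicit tables by a description of length $\mathcal{L}$. Its value can be computed deterministically in $(s+\mathcal{L})^{\calO(1)}\cdot 2^{\calO(s/\sqrt{\log s})}$ time.
\end{proposition}

\section{Path Contraction}
The main step towards Theorem~\ref{thm:path} is the case of few witness sets. We treat paths and cycles together.

\begin{lemma}\label{lem:few}
Let $G$ be a connected graph with at most $n$ vertices, let $H$ be $P_h$ or $C_h$ with $h\le\log^2 n$, and let each vertex $v$ have a list $\Lambda(v)\subseteq[h]$. In $2^{\calO(g(n))}$ time one can decide whether $G$ has an $H$-witness structure with $i\in\Lambda(v)$ for all $i\in[h]$ and $v\in W_i$.
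\end{lemma}

We prove this lemma in Sections~\ref{sec:sparse} and~\ref{sec:count} and derive Theorem~\ref{thm:path} in Section~\ref{sec:dp}. Section~\ref{sec:pathb} proves Theorem~\ref{thm:pathb}.

\subsection{Sparse Instances}\label{sec:sparse}

\begin{definition}[Sparse Instance]
A \emph{sparse instance of order $n$} consists of
\begin{itemize}
\item a connected graph $J$ with at most $n$ vertices and maximum degree at most $\log^7 n$;
\item a set $[h]$ of labels with $h\le\log^2 n$, and a list of labels for each vertex;
\item distinct \emph{roots} $q_1,\dots,q_h\in V(J)$, where the list of $q_i$ is a subset of $\{i\}$;
\item for each edge, a set of \emph{permitted} pairs of labels for its ends, such that each label at either end is permitted with at most three labels at the other end.
\end{itemize}
A \emph{labeling} $f$ gives every vertex a label from its list. It \emph{violates} an edge if the labels of the ends are not a permitted pair. It is a \emph{solution} if it violates no edge and $f^{-1}(i)$ is connected in $J$ for every $i\in[h]$.
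\end{definition}

\begin{lemma}\label{lem:sparsify}
From an input of Lemma~\ref{lem:few} one can construct, in $2^{\calO(n/\log n)}$ time, a collection of sparse instances of order $3n$ such that the required witness structure exists if and only if one of them has a solution.
\end{lemma}
\begin{proof}
Call two labels \emph{close} if they are equal or adjacent in $H$. Let $\Delta=h\lceil\log^2n\rceil$. We try all disjoint non-empty sets $D_1,\dots,D_h\subseteq V(G)$ of size at most $2+n/\Delta$ each such that $D_i$ and $D_j$ are adjacent for every $ij\in E(H)$. We also try all $E'\subseteq E(G)$ with $|E'|\le\sum_i|D_i|$. As $\sum_i|D_i|=\calO(n/\log^2n)$, there are $2^{\calO(n/\log n)}$ choices.

For a fixed choice, let $\Lambda'(v)$ consist of the labels $i\in\Lambda(v)$ such that
\begin{enumerate}[label=(\alph*)]
\item $v$ has fewer than $\Delta$ neighbors outside $N[D_i]$,
\item $i$ is close to every $j$ with $v\in N[D_j]$, and
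\item $v\notin D_j$ for every $j\neq i$.
\end{enumerate}
Let $G'$ be the spanning subgraph of $G$ with the following edges. It contains a spanning tree of $G$ and the set $E'$. For each $v$ and each $i\in\Lambda'(v)$, it contains all edges from $v$ to vertices outside $N[D_i]$, and one edge from $v$ to $D_i$ if there is any. Then $G'$ has at most $nd'$ edges, where $d'=h\Delta+2$. We use the lists $\Lambda'$, permit the close pairs on every edge, and pick a root in each $D_i$.

Suppose that $f$ is a solution on $G'$. Let $uv\in E(G)$ and $i=f(u)$. If $v\in N[D_i]$, then $f(v)$ is close to $i$ by (b). Otherwise $uv\in E(G')$, and again $f(v)$ is close to $i$. The classes $f^{-1}(i)$ are connected. They contain the sets $D_i$ by (c), so the classes of adjacent labels are adjacent. Hence they form the required witness structure.

Conversely, let $(W_1,\dots,W_h)$ be such a structure. For each $ij\in E(H)$, take one edge between $W_i$ and $W_j$ and put its ends into $D_i$ and $D_j$. (If $h=1$, put any vertex into $D_1$.) While some $v\in W_i$ has at least $\Delta$ neighbors outside $N[D_i]$, add $v$ to $D_i$. Each addition enlarges $N[D_i]$ by at least $\Delta$, so $|D_i|\le 2+n/\Delta$. At the end, $i\in\Lambda'(v)$ for all $v\in W_i$.

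Consider $G'$ for $E'=\emptyset$. From any $v\in W_i$, follow a path of $G[W_i]$ towards $D_i$ until it first meets $N[D_i]$. All edges traversed are in $G'$, and the last vertex is in $D_i$ or is joined to $D_i$ in $G'$. So $G'[W_i]$ has at most $|D_i|$ components, and fewer than $|D_i|$ edges of $G[W_i]$ connect them. If $E'$ consists of these edges for all $i$, then the witness structure is a solution on $G'$.

It remains to bound the degrees. Replace each vertex $v$ by a path of $1+\lfloor\deg_{G'}(v)/d'\rfloor$ copies with list $\Lambda'(v)$, and distribute the edges at $v$ so that each copy receives at most $d'$ of them. Permit only equal labels on the new edges, and replace each root by one of its copies. This preserves the existence of a solution. The new graph has at most $3n$ vertices and maximum degree at most $d'+2\le\log^7n$.\qed
\end{proof}

\subsection{Solving Sparse Instances}\label{sec:count}
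Fix a sparse instance of order $n$. Write $V=V(J)$, $d=\log^7n$ and $\lambda=\log\log n$. For $R\subseteq E(J)$, let $\beta(f,R)$ be the number of edges of $R$ that $f$ violates.

For $Q\subseteq V$, let $\tau_Q(f)$ be the number of maps $\pi\colon V\setminus Q\to V$ such that each $\pi(v)$ is a neighbor of $v$ with the same label and the arcs $(v,\pi(v))$ form no directed cycle. Cycles of length two count as cycles. We have $\tau_V(f)=1$. If $Q$ is the set of roots, then $\tau_Q(f)>0$ exactly when every label class is connected.

The next lemma is the only place where Proposition~\ref{prop:tensor} is used.

\begin{lemma}\label{lem:count}
Given $Q\subseteq V$, edge sets $E_1,\dots,E_r$ with $r=\calO(\lambda)$, and integers $0\le b_1,\dots,b_r\le 12n$, the following sum over all labelings can be computed in $2^{\calO(g(n))}$ time:
\[ Z=\sum_f \tau_Q(f)\prod_{j=1}^r\binom{\beta(f,E_j)}{b_j}. \]
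\end{lemma}
\begin{proof}
Fix a linear order on $V$. An \emph{arc} is an edge of $J$ with a direction, so there are at most $dn$ arcs.

\smallskip\noindent\emph{A signed sum.}
A \emph{configuration} is a labeling $f$ together with arc sets $F_1,\dots,F_{r+2}$ that satisfy the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item For $j\le r$ we have $|F_j|=b_j$. For each $(u,v)\in F_j$ we have $u<v$, and $uv$ is an edge of $E_j$ violated by $f$.
\item Each arc of $F_{r+1}$ joins two vertices with equal labels. The out-degree of a vertex in $F_{r+1}$ is $0$ if it lies in $Q$, and $1$ otherwise.
\item $F_{r+2}\subseteq F_{r+1}$, and each vertex has equal in-degree and out-degree in $F_{r+2}$.
\end{enumerate}
The directed cycles of $F_{r+1}$ are vertex-disjoint, and (C3) says that $F_{r+2}$ is the union of some of them. Give the configuration the sign $(-1)^{c}$, where $c$ is the number of cycles in $F_{r+2}$. Summing over $F_{r+2}$ gives $1$ if $F_{r+1}$ is acyclic and $0$ otherwise. Hence $Z$ is the sum of the signs of all configurations.

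The arcs of $F_{r+2}$ define a permutation of their tails. The sign therefore equals $(-1)^{|F_{r+2}|+I}$, where $I$ is the number of \emph{inversions}, that is, pairs $(u,v),(u',v')\in F_{r+2}$ with $u<u'$ and $v>v'$.

\smallskip\noindent\emph{Splitting the sign.}
Partition $V$ into consecutive intervals $V_1,\dots,V_B$, called \emph{blocks}, with $B\le\lceil n^{1/4}\rceil$ and $|V_a|\le\lceil n^{3/4}\rceil$. Let $m_{aa'}$ be the number of arcs from $V_a$ to $V_{a'}$. The \emph{profile} of a configuration records, for all $j,a,a'$, the number $c_{jaa'}\le m_{aa'}$ of arcs of $F_j$ from $V_a$ to $V_{a'}$. There are at most $(dn+1)^{(r+2)B^2}=2^{\calO(n^{4/5})}$ possible profiles. We treat separately each one with $\sum_{a,a'}c_{jaa'}=b_j$ for all $j\le r$.

Assign an inversion to block $a$ if both tails lie in $V_a$, or if the tails lie in different blocks and both heads lie in $V_a$. The number $I_a$ of inversions assigned to block $a$ is determined by the arcs of $F_{r+2}$ with an end in $V_a$. In an unassigned inversion the tails lie in different blocks, and so do the heads. The number of these is
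\[ I_0=\sum_{a<a',\ e>e'}c_{r+2,a,e}\,c_{r+2,a',e'}. \]
Both $I_0$ and $|F_{r+2}|$ depend only on the profile. So it suffices to sum $\prod_{a=1}^B(-1)^{I_a}$ over the configurations with a given profile.

\smallskip\noindent\emph{The network.}
Create a node for each block. For each $j$ and each ordered pair $a\ne a'$, join the nodes $a$ and $a'$ by a bundle of
\[ \Bigl\lceil\log\Bigl(\tbinom{m_{aa'}}{c_{jaa'}}\,h^{2c_{jaa'}}\Bigr)\Bigr\rceil \]
wires. The bits on the bundle are the index, in a fixed enumeration, of a \emph{message}. A message consists of the $c_{jaa'}$ arcs of $F_j$ from $V_a$ to $V_{a'}$ and a label for each end of each of these arcs.

The table entry of node $a$ is $0$ if one of its bundles carries an index that is out of range. Otherwise it is the sum of $(-1)^{I_a}$ over all ways to label $V_a$ from the lists and to choose, for each $j$, the $c_{jaa}$ arcs of $F_j$ inside $V_a$, subject to two requirements. First, every label that a message at node $a$ states for a vertex of $V_a$ is the chosen label of that vertex. Second, (C1)--(C3) hold at every vertex of $V_a$ and for every selected arc with an end in $V_a$. Here the labels of ends outside $V_a$ are read from the messages.

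Expand all table entries in the value of the network. Each stated label is checked by the block of its vertex, and the cardinalities in (C1) are fixed by the profile. So the terms correspond bijectively to the configurations with the given profile, and each term equals $\prod_a(-1)^{I_a}$. Finally, subdivide every wire by a node whose table is $1$ on equal bits and $0$ otherwise. This makes the network bipartite and preserves its value.

\smallskip\noindent\emph{Running time.}
From $\binom mc d^{-c}\le(1+1/d)^m$ we get $\log\binom mc\le c\log d+2m/d$. For each $j$, the numbers $c_{jaa'}$ of a configuration sum to at most $12n$, and we skip the profiles in which they do not. The numbers $m_{aa'}$ sum to at most $dn$. Hence the bundles for one $j$ have at most $12n(\log d+2\log h)+2n+B^2=\calO(n\lambda)$ wires. The whole network has $\calO(s)$ wires and nodes, where $s=\lceil n\lambda^2\rceil$.

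Only $\calO(n^{3/4}d)$ arcs have an end in a given block. So every node has degree $\calO(n^{4/5})$, which is below $s^{9/10}$, and all tables can be written down in $2^{\calO(n^{4/5})}$ time. The same binomial estimate gives $0\le Z\le(hd)^n\prod_j\binom{|E_j|}{b_j}<2^P$ for some $P=\calO(s)$. It therefore suffices to compute $Z$ modulo $2^P$. By Proposition~\ref{prop:tensor}, the total time is $2^{\calO(n^{4/5})}\cdot2^{\calO(s/\sqrt{\log s})}=2^{\calO(g(n))}$.\qed
\end{proof}

Inclusion--exclusion over all violated edges would need values $b_j$ as large as $|E(J)|$. To avoid this, we check the edges in stages. Let $b=12n$, and let $E_0$ be the edge set of a fixed spanning tree of $J$.

\begin{definition}[Ladder]
A \emph{ladder} for $R\subseteq E(J)$ is a sequence $R=R_1\supseteq\dots\supseteq R_r\supseteq R_{r+1}=\emptyset$ with $r\ge1$ such that
\begin{itemize}
\item $|R_j|>b$ and $|R_{j+1}|\le|R_j|/2$ for all $j<r$, and
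\item for all $j\le r$, every labeling $f$ with $\beta(f,E_0\cup R_{j+1})=0$ has $\beta(f,R_j)\le b$.
\end{itemize}
\end{definition}

As $|R|\le dn$, the first condition gives $r=\calO(\lambda)$. Let $\varphi(z)=\sum_{i=0}^b(-1)^i\binom zi$. Then $\varphi(0)=1$, and $\varphi(z)=0$ for $z\in[b]$.

\begin{observation}\label{obs:ladder}
For every ladder for $R$ and every labeling $f$, the product $\varphi(\beta(f,E_0))\prod_{j=1}^r\varphi(\beta(f,R_j))$ is $1$ if $\beta(f,E_0\cup R)=0$, and $0$ otherwise.
\end{observation}
\begin{proof}
If $\beta(f,E_0\cup R)=0$, then every factor is $1$. If $f$ violates an edge of $E_0$, then the first factor is $0$, since $|E_0|\le b$. In the remaining case, take the largest $j$ with $\beta(f,R_j)>0$. Then $\beta(f,R_j)\le b$, so the factor of $R_j$ is $0$.\qed
\end{proof}

This product expands into $(b+1)^{r+1}=n^{\calO(\lambda)}$ signed products of binomial coefficients, each of the form treated in Lemma~\ref{lem:count}.

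\begin{lemma}\label{lem:ladder}
A ladder for any $R\subseteq E(J)$ can be computed in $2^{\calO(g(n))}$ time.
\end{lemma}
\begin{proof}
Let $m=|R|$. If $m\le b$, return $R\supseteq\emptyset$. Otherwise let $t=2n$. At most $h\cdot3^{n-1}\le2^t$ labelings violate no edge of the spanning tree $E_0$. For $A\subseteq R$, define
\[ \Phi(A)=\sum_{f:\ \beta(f,E_0\cup A)=0}\beta(f,R)^t
\qquad\text{and}\qquad \mu(A)=\bigl(\Phi(A)/2^t\bigr)^{1/t}\le m. \]
Start with $A=\emptyset$. In each of $\lfloor m/2\rfloor$ rounds, replace $A$ by $A\cup\{e\}$, where $e\in R$ minimizes $\Phi(A\cup\{e\})$. Return $R$ followed by a recursively computed ladder for the final set $A$.

Consider one round, and let $\mu$ and $\mu'$ be the values before and after it. The term of $f$ disappears from $\Phi$ for exactly $\beta(f,R)$ choices of $e$. Pad the sum with zeros to $2^t$ terms. The power mean inequality then gives $\sum_f\beta(f,R)^{t+1}\ge2^t\mu^{t+1}=\mu\,\Phi(A)$, where $f$ ranges as in $\Phi(A)$. So the average of $\Phi(A\cup\{e\})$ over $e\in R$ is at most $(1-\mu/m)\Phi(A)$, and
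\[ \mu'\le\mu\Bigl(1-\frac\mu m\Bigr)^{1/t}\le\mu\Bigl(1-\frac{\mu}{mt}\Bigr). \]
Thus either $\mu'=0$ or $1/\mu'\ge1/\mu+1/(mt)$. After $\lfloor m/2\rfloor\ge m/3$ rounds we have $\mu(A)\le3t$. Every $f$ with $\beta(f,E_0\cup A)=0$ then satisfies
\[ \beta(f,R)\le\Phi(A)^{1/t}=2\mu(A)\le6t=b. \]
As $|A|\le m/2$, the returned sequence is a ladder.

Every set $A'$ at which we evaluate $\Phi$ has at most $m/2$ edges, and we compute a ladder for it recursively. The polynomial $z^t$ is an integer combination of $\binom z0,\dots,\binom zt$, with coefficients computable in polynomial time. By Observation~\ref{obs:ladder}, we therefore obtain $\Phi(A')$ from $n^{\calO(\lambda)}$ applications of Lemma~\ref{lem:count} with $Q=V$. Each call makes at most $m^2$ recursive calls, and the recursion has depth $\calO(\lambda)$. So Lemma~\ref{lem:count} is applied $n^{\calO(\lambda)}$ times in total.\qed
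\end{proof}

\begin{proof}[of Lemma~\ref{lem:few}]
Apply Lemma~\ref{lem:sparsify}. For each resulting instance, compute a ladder for $E(J)$ by Lemma~\ref{lem:ladder}, and let $Q$ be the set of roots. By Observation~\ref{obs:ladder}, $n^{\calO(\lambda)}$ applications of Lemma~\ref{lem:count} give the sum of $\tau_Q(f)$ over all labelings that violate no edge. This sum is positive exactly when the instance has a solution. The total time is $2^{\calO(n/\log n)}\cdot2^{\calO(g(3n))}=2^{\calO(g(n))}$.\qed
\end{proof}

\subsection{A Dynamic Programming Algorithm}\label{sec:dp}
Let $(G,X,Y,k)$ be an instance of \PCE. If $k\ge n-1$, the answer is yes. Otherwise every solution has at least two witness sets. By trying all choices of one vertex for an empty $X$ or $Y$, we may assume that both sets are non-empty.

Obtain $G^+$ from $G$ by adding a vertex $z_X$ with neighborhood $X$ and a vertex $z_Y$ with neighborhood $Y$. Until the end of Section~\ref{sec:pathb}, neighborhoods for this instance are taken in $G^+$. For $W\subseteq V(G)$, let $S(W)$ be the vertex set of the component of $G^+-W$ that contains $z_X$.

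\begin{definition}[Chain]
A \emph{chain} of length $\ell$ is a sequence $\{z_X\}=S_0\subset S_1\subset\dots\subset S_\ell=V(G)\cup\{z_X\}$ such that, for each $i\in[\ell]$, the set $W_i=S_i\setminus S_{i-1}$ is connected and contains $N(S_{i-1})$.
\end{definition}

In a chain, $X\subseteq W_1$, $Y\subseteq W_\ell$, and only consecutive sets $W_i$ can be adjacent. Consecutive sets are indeed adjacent, because $G$ is connected. Conversely, the prefixes of a path witness structure with these ends, together with $z_X$, form a chain. So the answer is yes exactly when there is a chain of length at least $n-k$. Note that $S(W_i)=S_{i-1}$. We put $W_0=\{z_X\}$ and $W_{\ell+1}=\{z_Y\}$, and $W_i=\emptyset$ for $i<0$ and $i>\ell+1$.

\thmpath*
\begin{proof}
Let $L=\lceil\log k\rceil$. We build an acyclic digraph. Its nodes are the source $\{z_X\}$, the target $V(G)\cup\{z_X\}$, and the sets $S(W)$ and $S(W)\cup W$ for all connected $W\subseteq V(G)$ with $|N[W]|\le3k/L+3$ and $z_Y\notin S(W)$. By Observation~\ref{obs:conn}, they can be listed in $\calO^*(2^{3k/L})$ time.

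Consider nodes $S\subset S'$ such that $U=S'\setminus S$ is connected, contains $N(S)$, and has at most $k+3L$ vertices. For each $h\le 3L$, add an arc of length $h$ from $S$ to $S'$ if $G[U]$ has a $P_h$-witness structure whose first set contains $N(S)$ and whose last set contains all vertices of $U$ with a neighbor outside $S'$. These requirements can be expressed by lists, so Lemma~\ref{lem:few} decides this in $2^{\calO(g(k))}$ time. We compute a longest path from the source to the target and answer yes if its length is at least $n-k$. The running time is as claimed.

Concatenating the witness structures along a path from the source to the target gives a chain of the same length. Conversely, take a chain of length $\ell\ge n-k$. Call $i\in[\ell]$ \emph{light} if $|N[W_i]|\le3k/L+3$. If $i$ is not light, then one of $W_{i-1},W_i,W_{i+1}$ has more than $k/L+1$ vertices. Fewer than $L$ witness sets are that large, so fewer than $3L$ indices are not light.

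For a light index $i$, the sets $S_{i-1}$ and $S_i$ are nodes, and they are joined by an arc of length $1$. Hence, for a maximal interval $i,\dots,j$ of indices that are not light, $S_{i-1}$ and $S_j$ are nodes as well. We have $|S_j\setminus S_{i-1}|\le k+3L$, so they are joined by an arc of length $j-i+1$. These arcs form a path of length $\ell$.\qed
\end{proof}

\subsection{A Branching Algorithm}\label{sec:pathb}
We now prove Theorem~\ref{thm:pathb} without using Proposition~\ref{prop:tensor}. Call a triple $(x,y,p)$ of rationals in $(0,1)$ \emph{admissible} if $xp+y\le1$ and $(xp+y)^d-y^d\le p$ for all integers $d\ge1$. We use the triples
\[ \theta_1=\bigl(\tfrac1{1.81},\tfrac1{1.81},\tfrac57\bigr)
\qquad\text{and}\qquad \theta_2=\bigl(\tfrac13,\,0.775,\,\tfrac12\bigr). \]
Both are admissible. For $d\ge12$ we already have $(xp+y)^d\le p$. For $d\le11$, the largest value of $(xp+y)^d-y^d$ is below $0.712$ for $\theta_1$ (at $d=4$) and below $0.489$ for $\theta_2$ (at $d=7$).

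\begin{lemma}\label{lem:connect}
Let $(x,y,p)$ be admissible. There is a branching procedure that, given a graph and a non-empty vertex set $T$, produces each minimal $T$-connecting set $M$ with weight $p^{|T|}x^{|M\setminus T|}y^{|N(M)|}$.
\end{lemma}
\begin{proof}
Explore from a fixed vertex of $T$. When $v$ is processed, first accept all its undecided neighbors in $T$. Call the step \emph{forced} if $v\notin T$ and there is no such neighbor. Let $d$ be the number of remaining undecided neighbors. In an unforced step, accepting $a$ given ones has weight $(xp)^ay^{d-a}$. In a forced step, it has weight $(xp)^ay^{d-a}/p$ if $a\ge1$, and weight $0$ if $a=0$. By admissibility, the weights of each step sum to at most $1$.

Consider the run that accepts $M$. Every $v\in M\setminus T$ has a child, since otherwise $M\setminus\{v\}$ would be a connected superset of $T$. So the run never picks an option of weight $0$. At most $|T|$ vertices have a child in $T$, so at least $|M\setminus T|-|T|$ steps are forced. The weight of the run is thus at least $(xp)^{|M\setminus T|}\,y^{|N(M)|}\,p^{|T|-|M\setminus T|}$.\qed
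\end{proof}

Call an index $m\in[\ell]$ of a chain \emph{heavy} if $|N[W_m]|>0.918k$.

\begin{lemma}\label{lem:heavy}
There is a branching procedure with the following property. If some chain of length $\ell\ge n-k$ has a heavy index $m$, then, for one such chain, the procedure produces the list of sets $W_i$ with $i\in[\ell]$ and $|i-m|\le2$ with weight $1.89^{-k}/n^{\calO(1)}$.
\end{lemma}
\begin{proof}
Among the chains of length $\ell$ in which $m$ is heavy, take one that minimizes $\sum_i|i-m|\cdot|W_i|$. Let $T_i=N(S_{i-1})\subseteq W_i$. For $1\le i<m$, fix a minimal $T_i$-connecting set $M_i\subseteq W_i$.

Suppose that a component $K$ of $G[W_i\setminus M_i]$ is adjacent to $W_{i+1}$. Move $K$ from $W_i$ to $W_{i+1}$. Both sets stay connected and $T_i$ stays in $W_i$, so we still have a chain. The set $W_m$ does not shrink, so $m$ stays heavy, but the sum decreases. Hence there is no such $K$. It follows that $S_i$ is the complement of the component of $z_Y$ in $G^+-M_i$. Thus $M_i$ determines $S_i$ and $T_{i+1}$. The symmetric statements hold for $m<i\le\ell$.

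The procedure guesses $\ell$ and $m$. It then performs the following steps, omitting any step whose target set has index less than $1$.
\begin{enumerate}
\item Produce $W_{m-3}$ by an exploration of $G^+$ with bias $1/3$. This gives $S_{m-3}$.
\item Produce $M_{m-2}$ in $G^+-S_{m-3}$ by Lemma~\ref{lem:connect} with $\theta_2$. This gives $S_{m-2}$.
\item Produce $M_{m-1}$ in $G^+-S_{m-2}$ by Lemma~\ref{lem:connect} with $\theta_1$. This gives $S_{m-1}$.
\end{enumerate}
Next it performs the mirror images of these steps from the side of $z_Y$, which give $S_{m+2}$, $S_{m+1}$ and $S_m$ as far as these sets exist. In the mirror image of Step~3 it also deletes the known set $T_m\subseteq W_m$ from the graph. The required witness sets are differences of the sets $S_i$ obtained.

We charge each factor in the weight bounds of these steps to its vertex. On the side of $z_X$ the charges are as follows, and on the other side they are symmetric.
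\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l}
vertex in & total factor at least\\\hline
$W_m$ & $1/1.81$\\
$W_{m-1}\setminus T_{m-1}$ & $1/1.81$\\
$T_{m-1}$ & $0.775\cdot\frac57>1/1.81$\\
$W_{m-2}\setminus T_{m-2}$ & $1/3$\\
$T_{m-2}$ & $\frac23\cdot\frac12=1/3$\\
$W_{m-3}\cup W_{m-4}$ & $1/3$
\end{tabular}
\end{center}
No vertex of $W_m$ is charged from both sides, because $T_m$ was deleted. Let $a=|W_{m-1}|+|W_m|+|W_{m+1}|$, so that $a>0.918k$. The sets $W_{m-4},\dots,W_{m+4}$ have at most $k+9$ vertices. Up to a polynomial factor, the weight of the run is therefore at least
\[ 1.81^{-a}\,3^{-(k-a)}\ge\bigl(1.81^{0.918}\cdot3^{0.082}\bigr)^{-k}\ge1.89^{-k}, \]
as required.\qed
\end{proof}

\thmpathb*
\begin{proof}
List all connected sets $W\subseteq V(G)$ with $|N[W]|\le0.918k+6$. Add all connected subsets of $V(G)$ output by those runs of the procedure of Lemma~\ref{lem:heavy} that reach the weight stated there. Since $2^{0.918}<1.89$, this takes $\calO^*(1.89^k)$ time by Observations~\ref{obs:list} and~\ref{obs:conn}. For each listed set $W$, create an arc from $S(W)$ to $S(W)\cup W$. After identifying equal nodes by sorting, compute a longest path from $\{z_X\}$ to $V(G)\cup\{z_X\}$ in this acyclic digraph. Every such path is a chain.

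Suppose that a chain of length at least $n-k$ exists. If it has no heavy index, then all its witness sets are listed. Otherwise take the chain given by Lemma~\ref{lem:heavy}. Its sets $W_i$ with $|i-m|\le2$ are listed. For $|i-m|\ge3$, the sets $W_{i-1},W_i,W_{i+1}$ are distinct from $W_{m-1},W_m,W_{m+1}$. So $|N[W_i]|\le k+6-0.918k$, and $W_i$ is listed too. In both cases the digraph has a path of the required length.\qed
\end{proof}

\section{Cycle Contraction}
Let $(G,k)$ be an instance, and let $\ell=n-k$. If $\ell\le3$, the answer is yes exactly when $G$ is contractible to a triangle, that is, when $G$ is not a tree. So assume that $\ell\ge4$. A longer cycle can be contracted further, so the task is to decide whether $G$ has a $C_\ell$-witness structure. Its indices are read modulo $\ell$.

\subsection{A Subexponential Algorithm}
For long cycles we use the reduction of Krithika et al.~\cite{KKT}, for which a crude count is enough.

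\begin{lemma}[\cite{KKT}]\label{lem:long}
In $\calO^*(4^{3k/\ell})$ time one can construct instances of \PCE, with parameter at most $k$, such that $(G,k)$ is a yes-instance if and only if one of them is.
\end{lemma}
\begin{proof}
List the connected sets $W$ with $|N[W]|\le3+3k/\ell$ for which $G-W$ is connected. For each partition of $N(W)$ into non-empty sets $X$ and $Y$, output $(G-W,X,Y,k-|W|+1)$. Observation~\ref{obs:conn} gives the time bound.

A solution of such an instance has at least $\ell-1\ge3$ witness sets, and $W$ closes it to a cycle. Conversely, by averaging, a $C_\ell$-witness structure has three consecutive sets of total size at most $3n/\ell=3+3k/\ell$. Take $W$ to be the middle one, and split $N(W)$ according to the other two.\qed
\end{proof}

\thmcycle*
\begin{proof}
If $\ell\le\log k$, then $n\le k+\log k$, and we apply Lemma~\ref{lem:few} with $H=C_\ell$. Otherwise we apply Theorem~\ref{thm:path} to the $\calO^*(4^{3k/\log k})$ instances given by Lemma~\ref{lem:long}.\qed
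\end{proof}

\subsection{A Branching Algorithm}
For short cycles we need one more way to weight an exploration. Call a vertex $v$ of a connected set $M$ \emph{removable} if $M\setminus\{v\}$ is empty or connected.

\begin{lemma}\label{lem:leaves}
There is a branching procedure that produces each connected set $M$ with weight $1.871^{-|N[M]|}\cdot0.56^{z}/n$, where $z$ is the number of removable vertices of $M$.
\end{lemma}
\begin{proof}
Explore from a uniformly picked vertex. Accepting $a$ given vertices out of $d$ has weight $0.7^{a-1}\cdot1.871^{-d}$ if $a\ge1$, and weight $0.8\cdot1.871^{-d}$ if $a=0$. The weights sum to $u_d\cdot1.871^{-d}$, where $u_d=0.8+(1.7^d-1)/0.7$. We have $u_0=0.8$, $u_1=1.8$ and $u_2=3.5<1.871^2$. For $d\ge2$ we have $u_{d+1}=1.7u_d+0.44\le1.871u_d$. So the weights sum to at most $1$.

Suppose that the run accepting $M$ has $z'$ childless vertices. They are removable, so $z'\le z$. The numbers $a-1$ of the other vertices of $M$ sum to $z'-1$. Hence the run has weight at least $1.871^{-|N[M]|}\cdot0.8^{z'}\cdot0.7^{z'-1}/n$.\qed
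\end{proof}

Suppose that $G$ has a $C_\ell$-witness structure, and let $m=\lfloor\ell/2\rfloor$. We call the pairwise non-adjacent sets $W_1,W_3,\dots,W_{2m-1}$ the \emph{separators}. Deleting them leaves $m$ components, which we call the \emph{gaps}. Each gap is a witness set, except that for odd $\ell$ one gap is $D=W_{\ell-1}\cup W_\ell$.

Fix a structure in which the total size of the separators is minimum. A vertex of a separator $W_i$ is \emph{pinned} if it has neighbors in both $W_{i-1}$ and $W_{i+1}$. Let $B_i$ be the set of vertices of $W_i$ with a neighbor outside $W_i$, and fix a minimal $B_i$-connecting set $M_i\subseteq W_i$.

\begin{observation}\label{obs:pinned}
Every removable vertex of $M_i$ is pinned.
\end{observation}
\begin{proof}
This is clear if $|M_i|=1$. Otherwise let $v$ be removable. By minimality, $v\in B_i$. Suppose, by symmetry, that $v$ has a neighbor in $W_{i+1}$ and none in $W_{i-1}$. Let $W'$ be the component of $G[W_i]-v$ that contains $M_i\setminus\{v\}$. The set $W_i\setminus W'$ is connected, and $v$ is its only vertex in $B_i$. Moving this set to $W_{i+1}$ gives a $C_\ell$-witness structure with smaller separators, a contradiction.\qed
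\end{proof}

\thmcycleb*
\begin{proof}
If $\ell\ge100$, combine Lemma~\ref{lem:long} with Theorem~\ref{thm:pathb}, and note that $4^{0.03}\cdot1.89<1.98$. So let $\ell<100$, which gives $n<k+100$. We describe three branching procedures and show that, for a yes-instance, one of them produces a $C_\ell$-witness structure with weight $1.999^{-n}/n^{\calO(1)}$. Outputs can be checked in polynomial time, so Observation~\ref{obs:list} then proves the theorem. We omit polynomial factors from the weights. In particular, we may guess a vertex of each witness set.

Take the structure fixed above. Let $M$ be the union of the sets $M_i$, let $\nu=|N[M]|$, and let $\sigma$ be the number of pinned vertices.

The first two procedures produce the sets $M_i$ one after another. Each is explored in the graph obtained by deleting the closed neighborhoods of the earlier ones, so every vertex of $N[M]$ is decided once. The gaps are components of $G-M$, and the separators are the components that remain when the gaps are deleted. For even $\ell$ this recovers the structure.

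For odd $\ell$ we must still split $D$. The sets $T=D\cap N(W_{\ell-2})$ and $T'=D\cap N(W_1)$ are known, and they partition $D\cap N(M)$. Any partition of $D$ into a connected superset of $T$ and a connected superset of $T'$ completes a $C_\ell$-witness structure.

\smallskip\noindent\emph{Case 1: $\nu\le n/2$.}
Explore the sets $M_i$ with bias $0.458$. For odd $\ell$, assume by symmetry that $|T|\le|T'|$, so that $|T|\le|N(M)|/2$. Use Lemma~\ref{lem:connect} with $\theta_1$ in $G[D\setminus T']$ to produce a minimal $T$-connecting set $M'\subseteq W_{\ell-1}$. The component of $G[D\setminus M']$ that contains $T'$ and the rest of $D$ form a suitable partition. Since $0.542\sqrt{5/7}>0.458$, the weight is at least
\[ 0.458^{\nu}\cdot1.81^{-(n-\nu)}\ge(0.458/1.81)^{n/2}\ge1.99^{-n}. \]

\noindent\emph{Case 2: $\nu>n/2$ and $\sigma\le n/20$.}
Produce the sets $M_i$ by Lemma~\ref{lem:leaves}. For odd $\ell$, pick the side of each vertex of $D\setminus N(M)$ with weight $1/2$. By Observation~\ref{obs:pinned}, the weight is at least
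\[ 1.871^{-\nu}\cdot0.56^{\sigma}\cdot2^{-(n-\nu)}\ge(2\cdot1.871)^{-n/2}\cdot0.56^{n/20}\ge1.992^{-n}. \]

\noindent\emph{Case 3: $\sigma>n/20$.}
Color the gaps red and blue, alternately around the cycle. If $m$ is odd, then $m\ge3$ and one separator lies between two gaps of the same color. We let it be a separator with the fewest pinned vertices. Call a pinned vertex \emph{mixed} if it is adjacent to gaps of both colors. There are $\sigma'\ge2\sigma/3>n/30$ mixed vertices.

Let $\delta=1/30$. The procedure guesses the colors of the $m$ gaps and an order of the two colors. It explores the witness sets in the gaps of the first color with bias $(1-\delta)/2$, and then those of the second color with bias $(1+\delta)/2$. Within a color it proceeds by increasing index. The separators are the components of what remains.

A vertex that was decided in an earlier exploration needs no new choice. Indeed, the only adjacent pair of explored sets is $W_{\ell-1},W_\ell$ for odd $\ell$, and $N(W_{\ell-1})\cap N[W_\ell]\subseteq W_\ell$. So when such a vertex is met again, it is accepted if $\ell$ is odd, $W_\ell$ is being explored and the vertex lies in $N(W_{\ell-1})$. Otherwise it is rejected.

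Compare the two correct runs, one for each order of the colors. In both runs, a mixed vertex is rejected by the first color, with factor $(1+\delta)/2$. Any other vertex lies in the closed neighborhoods of gaps of at most one color. So it is either never decided, or it is first decided in the same way in both runs, once under each bias. Its factors in the two runs multiply to at least $(1-\delta^2)/4$. The product of the two weights is therefore at least
\[ \Bigl(\frac{1-\delta^2}{4}\Bigr)^{n}\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^{\sigma'}
\ge\Bigl(\frac14\cdot\frac{899}{900}\cdot\Bigl(\frac{31}{29}\Bigr)^{1/30}\Bigr)^{n}
\ge\Bigl(\frac{1.0011}{4}\Bigr)^{n}\ge1.999^{-2n}. \]
Hence one of the two runs has weight at least $1.999^{-n}$.\qed
\end{proof}

\section{Concluding Remarks}\label{sec:concl}
We gave deterministic subexponential algorithms for \PC\ and \CC\ based on tensor contraction, and branching algorithms with base below $2$ that are independent of it.

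Our bounds for constrained ends are in terms of $k$, and we do not improve the dependence on $k-|X|-|Y|$ alone. This smaller parameter is tied to satisfiability, as Cygan et al.~\cite{CPPW} showed for \textsc{2-Disjoint Connected Subgraphs}. To see the connection, take a CNF formula with $p$ variables and $q$ clauses, and create a vertex for each literal. Let $X$ consist of a vertex adjacent to all literals and, for each clause, a vertex adjacent to its literals. Let $Y$ consist of a vertex adjacent to all literals and, for each variable, a vertex adjacent to its two literals. With $k=n-2=3p+q$, this is a yes-instance exactly when the formula is satisfiable, and $k-|X|-|Y|=2p-2$. An algorithm subexponential in $k-|X|-|Y|$ would thus decide formulas of unbounded width and density in $\calO^*(2^{o(p)})$ time.

The same construction shows that an exponent $o(k/\sqrt{\log k})$ in Theorem~\ref{thm:path} would beat the bound that Proposition~\ref{prop:tensor} gives for 3-SAT with linearly many clauses. It remains open whether the factor $(\log\log k)^2$ can be removed. It would also be interesting to know whether \textsc{Tree Contraction} admits a subexponential parameterized algorithm.

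\end{document}
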